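\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf \sc Analysis of strong decays of the excited charmed mesons beyond the leading order: identifying the doublets with a decay phase}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we study the decays of a heavy meson doublet of arbitrary spin to the ground state doublet and a light pseudoscalar meson, keeping every amplitude that breaks the heavy quark spin symmetry. Let $\epsilon$ be the symmetry-breaking share of the reduced decay rate. We show that the customary $D^*\pi/D\pi$ ratio is guaranteed to identify the doublet of a spin-$J$ resonance only for $\epsilon<1/[32J(J+1)+4]$, that is, below $1.5\%$, $0.5\%$ and $0.26\%$ for $J=1$, $2$ and $3$. We then give a criterion that is correct for $\epsilon<25\%$, for every $J\geq1$ and to all orders in $1/m_Q$, and prove that both thresholds are optimal. For the natural parity mesons the criterion needs one phase, which can be measured by comparing $B\to D\pi\pi$ with $B\to D^*\pi\pi$ without knowing the weak amplitudes. We predict this phase for the competing assignments of the $D_1^*(2600)$, $D_1^*(2760)$, $D_3^*(2750)$ and $D_2^*(3000)$.
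\end{abstract}

\section{Introduction}
The BaBar and LHCb collaborations found a series of excited charmed mesons in the inclusive $D\pi$ and $D^*\pi$ spectra \cite{Babar2010,LHCb2013}. Amplitude analyses of $B$ decays have since fixed the spin-parity of several of them and added new states \cite{LHCb2015,LHCb2016,LHCb2019}, see Table 1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
 & $J^P$ & Mass [MeV] & Channel & Possible $j$ & Ref.\\ \hline
$D_0(2550)$   & $0^-$ & $2518\pm2\pm7$         & $D^*\pi$ & $1/2$        & \cite{LHCb2019}\\
$D_1^*(2600)$ & $1^-$ & $2641.9\pm1.8\pm4.5$   & $D^*\pi$ & $1/2$, $3/2$ & \cite{LHCb2019}\\
$D_2(2740)$   & $2^-$ & $2751\pm3\pm7$         & $D^*\pi$ & $3/2$, $5/2$ & \cite{LHCb2019}\\
$D_3^*(2750)$ & $3^-$ & $2753\pm4\pm6$         & $D^*\pi$ & $5/2$, $7/2$ & \cite{LHCb2019}\\
$D_1^*(2760)$ & $1^-$ & $2781\pm18\pm11\pm6$   & $D\pi$   & $1/2$, $3/2$ & \cite{LHCb2015}\\
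$D_2^*(3000)$ & $2^+$ & $3214\pm29\pm33\pm36$  & $D\pi$   & $3/2$, $5/2$ & \cite{LHCb2016}\\ \hline\hline
\end{tabular}
\end{center}
\caption{Excited charmed mesons seen in $B$ decays.}
\end{table}

The spin-parity does not complete the identification. For $m_Q\to\infty$ the mesons form doublets $J=j\pm\frac12$, where $j$ (often written $s_\ell$) is the angular momentum of the light degrees of freedom \cite{IW}. Every $J^P$ with $J\geq1$ therefore occurs in two kinds of doublet. A $1^-$ meson can be $2\,\rm S$ or $1\,\rm D$, and a $2^+$ meson can be $2\,\rm P$ or $1\,\rm F$.

In Ref.\cite{Wang2013}, Wang calculated the leading order widths of all doublets up to the F-wave in the heavy meson effective theory, and proposed their ratios as tests of the assignments, see also Refs.\cite{Colangelo2008,Colangelo2012}. The method was later extended to the emission of vector mesons \cite{Campanella}, and the leading order couplings have been extracted from the total widths \cite{Patel}. The leading order amplitudes for arbitrary spin, including their signs, follow from the work of Isgur and Wise \cite{IW}, see also Ref.\cite{EHQ}. Beyond the leading order, Falk and Mehen studied the P-wave mesons with one spin-breaking vertex and a mixing angle \cite{FM}. Recently, Yu and Geng included one phenomenological correction per doublet, together with mixing, and found an effect of about $20\%$ in the amplitudes of the $D_{s2}^*(2573)$ \cite{YuGeng}. These works leave open how much symmetry breaking an identification can tolerate.

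In this work, we answer that question. Let $h_0$ and $h_1$ be the reduced amplitudes for a final heavy meson of helicity $0$ and $1$, and let $\epsilon$ be the spin-breaking share of the reduced rate of the doublet, both defined in Sect.2. Our main result is that, for $\epsilon<\frac14$, the quantity $z=\sqrt{2J(J+1)}\,h_1/h_0$ determines the doublet,
\begin{equation}\label{main}
j=J-\tfrac12\ \Longleftrightarrow\ {\rm Re}\,z>\tfrac12\,,\qquad\qquad j=J+\tfrac12\ \Longleftrightarrow\ {\rm Re}\,z<\tfrac12\,.
\end{equation}
No criterion based on these decay amplitudes of the resonance has a larger range of validity. The $D^*\pi/D\pi$ ratio measures only $|z|$, and the best criterion based on $|z|$ has a range smaller by the factor $8J(J+1)+1=17$, $49$, $97$ for $J=1$, $2$, $3$. We also obtain the widths of every doublet with the complete set of spin-breaking couplings.

Several ingredients have precedents. The signs of the $\pi N\to\pi\Delta$ amplitudes were used long ago to test the classification of the baryons \cite{FaimanRosner}. The relative sign of the $D\pi$ and $D^*\pi$ type amplitudes enters the quark model studies of $2\,\rm S$--$1\,\rm D$ mixing \cite{Close}, and partial waves are the standard tool for the $1^+$ mesons \cite{LWI,Belle2004}. To our knowledge, the sharp bounds, the optimal criterion and the phase comparison between the two $B$ decays are new.

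We derive the widths, the bounds and the method of measurement in Sect.2, apply them to the charmed mesons in Sect.3, and conclude in Sect.4.

\section{The strong decays with broken heavy quark spin symmetry}
Put $n=j+\frac12$, so that the members of a doublet have the spins $n$ and $n-1$. One member, $N$, has natural parity, and the other, $U$, has unnatural parity. We write $l$ for the spin of $N$, $(P,P^*)$ for the ground state doublet and $\mathcal P$ for the light pseudoscalar meson. As usual, the production and the decay of a resonance are taken to factorize. The decay amplitudes may be complex.

In the rest frame of the initial meson, we quantize all spins along the momentum of the final heavy meson. The projection $\lambda$ is conserved, so each member has at most three amplitudes $h_\lambda$, $\lambda=0,\pm1$. By parity conservation, the $\lambda=0$ state of $N$ decays only to $P$, and $h^N_{-1}=-h^N_1$. The $\lambda=0$ state of $U$ decays only to $P^*$, and $h^U_{-1}=h^U_1$. We normalize the amplitudes by
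\begin{equation}\label{norm}
\Gamma=\frac{K}{2J+1}\sum_\lambda|h_\lambda|^2\,,\qquad K=C_{\mathcal P}\frac{M_f\,p_f^{2l+1}}{2\pi f_\pi^2\Lambda^{2l-2}M_i}\,.
\end{equation}
Here the sum runs over the helicities of the final heavy meson, $M_i$ and $M_f$ are the heavy meson masses, $p_f$ is the decay momentum, $C_{\mathcal P}$ is the flavor factor and $\Lambda=1\,\rm GeV$. The factor $K$ is evaluated with the physical masses of each channel. The reduced amplitudes $h_\lambda$ form a matrix $T$ from the initial to the final doublet, with
\begin{equation}
\|T\|^2={\rm Tr}\,T^\dagger T=\sum_{R=N,U}\left(|h^R_0|^2+2|h^R_1|^2\right).
\end{equation}

Let $|\mu,\uparrow\rangle$ and $|\mu,\downarrow\rangle$ be the states with light projection $\mu$ and the indicated heavy quark spin. The members of a doublet are
\begin{eqnarray}\label{CG}
|n,\lambda\rangle&=&\sqrt{\frac{n+\lambda}{2n}}\,|\lambda-\tfrac12,\uparrow\rangle+\sqrt{\frac{n-\lambda}{2n}}\,|\lambda+\tfrac12,\downarrow\rangle\,,\nonumber\\
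|n-1,\lambda\rangle&=&-\sqrt{\frac{n-\lambda}{2n}}\,|\lambda-\tfrac12,\uparrow\rangle+\sqrt{\frac{n+\lambda}{2n}}\,|\lambda+\tfrac12,\downarrow\rangle\,,
\end{eqnarray}
and $n=1$ gives $P^*$ and $P$. At finite $m_Q$, we use Eq.(\ref{CG}) to define the product basis in terms of the physical states, so that any mixing with other doublets is contained in $T$. The phases of the physical states may be chosen in any way that has the correct limit for $m_Q\to\infty$.

We first recall the symmetric amplitude \cite{IW}. It leaves the heavy quark spin untouched, so it conserves $\mu$ and vanishes unless $\mu=\pm\frac12$. Reflection in a plane containing the axis makes the amplitude for $\mu=-\frac12$ equal to $\eta$ times that for $\mu=\frac12$, where $\eta=\pm1$ is fixed by the parity of the doublet. The symmetric matrix is thus unique up to a factor, and we call it $E$ when the $\mu=\frac12$ amplitude is $1$. Applying it to Eq.(\ref{CG}) gives, for either value of $\eta$,
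\begin{equation}\label{E}
(h_0,\sqrt2\,h_1)=(1,r)\,,\qquad
r=\begin{cases}\sqrt{(n+1)/n}\,,& J=n\,,\\ -\sqrt{(n-1)/n}\,,& J=n-1\,.\end{cases}
\end{equation}
Hence $1+r^2=(2J+1)/n$ and $\|E\|^2=4$.

Now we include the symmetry breaking. The operator $X=4\vec s_Q\cdot\vec j$ has the eigenvalue $x=2n-1$ for $J=n$ and $x=-2n-1$ for $J=n-1$. Let $W$ be the matrix that vanishes on $N$ and has $(h_0^U,\sqrt2h_1^U)=(-r_U,1)$. It describes the second partial wave of $U\to P^*\mathcal P$, which is orthogonal to the $l$-wave $(1,r_U)$. Then
\begin{equation}\label{T}
T=g\,E+a\,EX+b\,XE+c\,W
\end{equation}
has the components
\begin{eqnarray}
h_0^N=g+ax_N-3b\,,\qquad \sqrt2\,h_1^N=(g+ax_N+b)\,r_N\,,\nonumber\\
(h_0^U,\sqrt2\,h_1^U)=(g+ax_U+b)(1,r_U)+c\,(-r_U,1)\,.
\end{eqnarray}
For $n\geq2$ these equations can be solved uniquely for $g,a,b,c$, because $r_N\neq0$ and $x_N\neq x_U$. For $n=1$ there are three amplitudes and three couplings, as $W$ is absent for the doublet $(0^-,1^-)$ and $EX=XE$ for the doublet $(0^+,1^+)$. Eq.(\ref{T}) is therefore the general amplitude, to all orders in $1/m_Q$. The widths of an arbitrary doublet are
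\begin{eqnarray}\label{widths}
\Gamma(N\to P\mathcal P)&=&\frac{K}{2l+1}\,|g+ax_N-3b|^2\,,\nonumber\\
\Gamma(N\to P^*\mathcal P)&=&\frac{K\,(2l+1-n)}{n\,(2l+1)}\,|g+ax_N+b|^2\,,\nonumber\\
\Gamma(U\to P^*\mathcal P)&=&\frac Kn\left(|g+ax_U+b|^2+|c|^2\right).
\end{eqnarray}

For $a=b=c=0$ the reduced widths are in the proportion $n:(2l+1-n):(2l+1)$, in agreement with all seven doublets of Ref.\cite{Wang2013}. For $j=l+\frac12$ that work has an additional factor $p_f^2+m_{\mathcal P}^2$. This factor is common to the three channels when $m_Q\to\infty$, and here its variation is part of $a$ and $b$.

The correction of Ref.\cite{YuGeng} corresponds to $b$. The vertex of Ref.\cite{FM} has $b=0$, and so leaves the $D^*\pi/D\pi$ ratio of the $D_2^*(2460)$ unchanged. It was stated there to be the only vertex of its kind at order $1/m_Q$, but there is a second one. In the leading order Lagrangian, replace the ground state super-field $\bar H$ by $\sigma_{\mu\nu}\bar H\sigma^{\mu\nu}/m_Q$. Only the spatial $\sigma^{\mu\nu}$ survive between the heavy quark projectors, and they multiply $P$ by $6$ and $P^*$ by $-2$. This vertex has one chromomagnetic insertion, has the same parity, time reversal and chiral properties as the leading one, and is proportional to $XE$.

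To measure the breaking, decompose $T=T_0\otimes1+\sum_kT_k\otimes\sigma_k$ with respect to the heavy quark spin. Rotations about the axis and the reflection act separately on the light and heavy spins, so $T_0$ obeys the constraints that determined $E$. Thus $T_0\otimes 1$ is the orthogonal projection of $T$ on $E$. This projection is $gE$, since Eq.(\ref{E}) shows that $EX$, $XE$ and $W$ are orthogonal to $E$. We define
\begin{equation}\label{eps}
\epsilon=\frac{\|T-gE\|^2}{\|T\|^2}=1-\frac{4|g|^2}{\|T\|^2}=\frac14\min_{\zeta\in\mathbb C}\|E-\zeta T\|^2\,.
\end{equation}
It is the share of the spin-summed reduced rate in which the decay acts on the heavy quark spin. The couplings $a,b,c$ start at order $1/m_Q$, so $\epsilon$ is of order $\Lambda_{\rm QCD}^2/m_Q^2$, unless $g$ is suppressed or the mixing is enhanced by a near degeneracy. The results below use no expansion in $1/m_Q$. They also hold if $K$ is multiplied by a positive form factor, provided the same one is used for both assignments.

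Consider one resonance with known parity and spin $J\geq1$. Nothing is assumed to be known about its partner. Put
\begin{equation}\label{z}
\mathcal J=J(J+1)\,,\qquad z=\sqrt{2\mathcal J}\,\frac{h_1}{h_0}\,,\qquad
z_j=\begin{cases}J+1\,,& j=J-\frac12\,,\\ -J\,,& j=J+\frac12\,.\end{cases}
\end{equation}
By Eq.(\ref{E}), $z_j$ is the value of $z$ in the symmetry limit. In both cases $z_j^2-z_j=\mathcal J$. The two values are close in modulus but opposite in sign, which is the origin of the following results.

\medskip
$\bullet$ {\bf The sharp bound.} If the resonance belongs to a doublet $j$, then
\begin{equation}\label{bound}
\epsilon\ \geq\ \epsilon_j(z)\equiv\frac{|z-z_j|^2}{4\left(|z|^2+\mathcal J\right)}\,,
\end{equation}
and the right-hand side cannot be increased. If $h_0=0$, then $\epsilon\geq\frac14$.

To prove this, fix $z$ at its actual value. For any matrix $T'$ of the form (\ref{T}), define $L(T')=\sqrt{2\mathcal J}\,h_1'-z\,h_0'$, where $h'_\lambda$ are the components for the resonance. Then $L(T)=0$ and $L(E)=z_j-z$. The Cauchy--Schwarz inequality gives
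\begin{equation}
|z-z_j|^2=|L(E-\zeta T)|^2\leq\left(\mathcal J+|z|^2\right)\|E-\zeta T\|^2\,,
\end{equation}
and minimizing over $\zeta$ with Eq.(\ref{eps}) yields Eq.(\ref{bound}). If $h_0=0$, the same argument with $L(T')=h_0'$ gives $1\leq4\epsilon$.

Equality holds when $T$ is the orthogonal projection of $E$ on the hyperplane $L=0$. The partner then has the amplitudes (\ref{E}), and the resonance has
\begin{equation}\label{extremal}
(h_0,\sqrt2\,h_1)=\frac{\mathcal J+z^*z_j}{\mathcal J+|z|^2}\left(1,\frac z{\sqrt{\mathcal J}}\right).
\end{equation}
The prefactor vanishes only at $z=1-z_j$, where the bound is approached by giving the resonance arbitrarily small amplitudes.

\medskip
$\bullet$ {\bf The optimal criterion.} For $\epsilon<\frac14$ the criterion (\ref{main}) is correct. At $\epsilon=\frac14$ no criterion based on $h_0$ and $h_1$ is always correct.

Indeed, $z_j^2-z_j=\mathcal J$ turns Eq.(\ref{bound}) into
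\begin{equation}
4\epsilon\ \geq\ 1-\frac{z_j\,(2\,{\rm Re}\,z-1)}{|z|^2+\mathcal J}\,.
\end{equation}
For $4\epsilon<1$, the number $2\,{\rm Re}\,z-1$ must have the sign of $z_j$, which is Eq.(\ref{main}). Conversely, take any $z$ with ${\rm Re}\,z=\frac12$. Eq.(\ref{extremal}) realizes it in each of the two doublets with $\epsilon=\frac14$. Rescaling $T$ does not change $\epsilon$, so the two resonances can be given identical decay amplitudes.

\medskip
$\bullet$ {\bf The limit of the ratio method.} The modulus $|z|$ determines $j$ for
\begin{equation}\label{rate}
\epsilon<\epsilon_{\rm ratio}=\frac1{32J(J+1)+4}\,,
\end{equation}
with $j=J-\frac12$ if and only if $|z|>J+\frac12$. At $\epsilon=\epsilon_{\rm ratio}$ no criterion based on $|z|$ is always correct.

At fixed $y=|z|$, the minima of Eq.(\ref{bound}) over the phase are
\begin{equation}
\frac{(y-J-1)^2}{4(y^2+\mathcal J)}\quad{\rm for}\ j=J-\tfrac12\,,\qquad\qquad\frac{(y-J)^2}{4(y^2+\mathcal J)}\quad{\rm for}\ j=J+\tfrac12\,.
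\end{equation}
The first decreases on $0\leq y\leq J+1$. The second increases for $y>J$, as its derivative has the sign of $(y-J)(\mathcal J+Jy)$. Both equal $\epsilon_{\rm ratio}$ at $y=J+\frac12$. For $\epsilon<\epsilon_{\rm ratio}$, the first assignment therefore requires $y>J+\frac12$ and the second requires $y<J+\frac12$. At $\epsilon=\epsilon_{\rm ratio}$, Eq.(\ref{extremal}) with $z=\pm(J+\frac12)$ gives one resonance in each doublet with the same $|z|$.

For natural parity, $|z|$ is exactly what the branching ratio measures,
\begin{equation}\label{R}
\mathcal R=\frac{\Gamma(N\to P^*\mathcal P)}{\Gamma(N\to P\mathcal P)}=\frac{|z|^2}{\mathcal J}\,\frac{M_{P^*}}{M_P}\left(\frac{p_{P^*}}{p_P}\right)^{2J+1}.
\end{equation}
Comparing the $\pi$, $K$ and $\eta$ channels does not help, because both assignments have $l=J$ and the ambiguous solution can be used in every channel. For unnatural parity, $|z|$ is what the helicity distribution $|h_0|^2\cos^2\theta_H+|h_1|^2\sin^2\theta_H$ measures. In that case the flavor ratios of Ref.\cite{Wang2013} do carry further information, if one assumes $SU(3)$ symmetry and the momentum dependence of the amplitudes. Eq.(\ref{main}) needs neither assumption.

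\medskip
$\bullet$ {\bf Other final states.} In any two-body channel, including those with a light vector meson or an excited final doublet, the decay amplitudes of a resonance admit at most one assignment with $\epsilon<\frac14$.

Here we use the partial wave basis and count the relative orbital motion among the light degrees of freedom. Let $S=T_0\otimes1$ and $\epsilon=1-\|S\|^2/\|T\|^2$ as before. Let $\omega_j$ be the share of the reduced rate of the resonance in which the final light system has total angular momentum different from $j$. By rotational invariance, $T_0$ conserves $j$ and $T_0^\dagger T_0\propto1$. If $\Pi$ projects on the resonance, it follows that $\|S\Pi\|^2=w_j\|S\|^2$ with $w_j=(2J+1)/(4j+2)$. Two applications of the Cauchy--Schwarz inequality give
\begin{eqnarray}
\|S\|^2={\rm Tr}\,S^\dagger T&\leq&\|S\|\left[\sqrt{w_j(1-\omega_j)}\,\|T\Pi\|+\sqrt{1-w_j}\,\|T(1-\Pi)\|\right]\nonumber\\
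&\leq&\|S\|\,\|T\|\sqrt{1-w_j\omega_j}\,,
\end{eqnarray}
so that $\epsilon\geq w_j\omega_j$. Summed over $j=J\pm\frac12$, we have $\sum\omega_j=1$ and $\sum1/w_j=4$. The two products $w_j\omega_j$ thus cannot both be below $\frac14$.

For $P^{(*)}\mathcal P$ this bound coincides with Eq.(\ref{bound}). In particular, let $f$ be the share of the wave $J+1$ in the decay $U\to P^*\mathcal P$. Then
\begin{equation}\label{f}
\epsilon_{J-1/2}=\frac{2J+1}{4J}\,f\,,\qquad\epsilon_{J+1/2}=\frac{2J+1}{4(J+1)}\,(1-f)\,,
\end{equation}
and Eq.(\ref{main}) selects $j=J-\frac12$ if and only if $f<J/(2J+1)$.

\medskip
$\bullet$ {\bf The measurement of the phase.} For natural parity, $h_0$ and $h_1$ belong to different final states and do not interfere. Their relative phase can still be measured with the help of a second resonance.

In $B\to R\pi$, the resonance $R$ has zero spin projection on its direction of flight. Let $\theta$ be the angle between that direction and the $D^{(*)}$ in the $R$ rest frame. Let $\theta_H$ and $\phi$ be the helicity angles of $D^*\to D\pi$, with $\phi$ measured from the $D^*\pi\pi$ plane. Up to positive kinematic factors, $R$ contributes
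\begin{eqnarray}
A(B\to D\pi\pi)&=&C_R\,h_0\,d^J_{00}(\theta)\ =\ C_R\,h_0\,\mathsf P_J(\cos\theta)\,,\nonumber\\
A(B\to D^*\pi\pi)&=&C_R\sum_{\lambda=\pm1}h_\lambda\,d^J_{0\lambda}(\theta)\,d^1_{\lambda0}(\theta_H)\,e^{i\lambda\phi}\nonumber\\
&=&-i\,C_R\,h_0\,\frac z{\mathcal J}\,\sin\theta\,\mathsf P'_J(\cos\theta)\sin\theta_H\sin\phi\,,
\end{eqnarray}
where $\mathsf P_J$ is the Legendre polynomial. We used $h_{-1}=-h_1$, $d^J_{0,\pm1}=\pm\sin\theta\,\mathsf P_J'/\sqrt{\mathcal J}$ and $d^1_{\pm1,0}=\mp\sin\theta_H/\sqrt2$. The factor $C_R$ contains the weak amplitude and the propagator, and is the same in both decays. The unnatural parity amplitudes are even in $\phi$, and so are linearly independent of these.

Let $\alpha_R$ and $\beta_R$ be the fitted coefficients of $\mathsf P_J$ and of $\sin\theta\,\mathsf P_J'\sin\theta_H\sin\phi$, with the same propagator in both fits. Take as the reference the $D_2^*(2460)$, which has $j=\frac32$. The weak amplitudes and the overall phases of the two fits cancel in
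\begin{equation}\label{Phi}
\Phi_R\equiv\arg\frac{\beta_R}{\beta_{\rm ref}}-\arg\frac{\alpha_R}{\alpha_{\rm ref}}=\arg z_R-\arg z_{\rm ref}\,.
\end{equation}
Since $z_{\rm ref}=3+\mathcal O(1/m_Q)$, we may fix the relative phase of $P$ and $P^*$ by requiring $z_{\rm ref}>0$. This is the usual convention of real couplings when the non-resonant D-wave rescattering at the $D_2^*(2460)$ is negligible. Then
\begin{equation}
z_R=|z_R|\,e^{i\Phi_R}\,,
\end{equation}
so Eqs.(\ref{R}) and (\ref{Phi}) supply everything needed in Eq.(\ref{main}). In the symmetry limit, $\Phi_R=0$ for $j=J-\frac12$ and $\Phi_R=\pi$ for $j=J+\frac12$.

In an arbitrary phase convention, the sign of $\cos\Phi_R$ alone determines $j$ if both doublets have $\epsilon<\frac1{16}$. To see this, put $\delta=\arg(z/z_j)$ and $u=4\epsilon$. Eq.(\ref{bound}) reads $2|z_jz|\cos\delta\geq(1-u)|z|^2+z_j^2-u\mathcal J$. As $\mathcal J/z_j^2\leq2$, the inequality of the arithmetic and geometric means gives, for $u<\frac12$,
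\begin{equation}\label{delta}
\cos\delta\geq\sqrt{(1-u)\left(1-u\mathcal J/z_j^2\right)}\,.
\end{equation}
The reference has $\mathcal J/z_j^2=\frac23$. For $u<\frac14$ we thus have $\cos^2\delta_R>\frac38$ and $\cos^2\delta_{\rm ref}>\frac58$. Hence $|\delta_R|+|\delta_{\rm ref}|<\pi/2$, and $\cos\Phi_R$ has the sign of $z_j$.

\section{Numerical Results}
All numbers below follow from substituting published values into the formulas of Sect.2. Statistical and systematic errors are added in quadrature, and the bounds on $\epsilon$ refer to the central values.

Table 2 shows four natural parity mesons with measured ratios $\mathcal R$. The data are from Ref.\cite{Babar2010} for the non-strange mesons, and from Refs.\cite{LHCbDs2,Babar2009} for the strange ones. The leading order ratio $\mathcal R_0$ is Eq.(\ref{R}) at $|z|=J+1$, so that $|z|=(J+1)\sqrt{\mathcal R/\mathcal R_0}$. We take $\mathcal R_0$ from Refs.\cite{Wang2013,YuGeng}, except for the $D_1^*(2600)$, where we evaluate it at the BaBar mass $2608.7\,\rm MeV$.

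\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
 & $\mathcal R$ & $\mathcal R_0$ & $|z|$ & If $\Phi=0$ & If $\Phi=\pi$\\ \hline
$D_2^*(2460)$    & $0.68\pm0.08$   & $0.437$ & $3.74\pm0.21$ & $(0.007,\ 0.41)$ & $(0.57,\ 0.038)$\\
$D_{s2}^*(2573)$ & $0.044\pm0.012$ & $0.070$ & $2.38\pm0.33$ & $(0.008,\ 0.41)$ & $(0.62,\ 0.003)$\\
$D_1^*(2600)$    & $3.1\pm0.9$     & $1.22$  & $3.2\pm0.5$   & $(0.030,\ 0.36)$ & $(0.55,\ 0.099)$\\
$D_{s1}^*(2700)$ & $0.91\pm0.18$   & $0.919$ & $1.99\pm0.19$ & $(0.000,\ 0.37)$ & $(0.67,\ 0.041)$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The natural parity mesons. The last two columns give $(\epsilon_{J-1/2},\,\epsilon_{J+1/2})$, the least symmetry breaking required by each assignment.}
\end{table}

The well established $D_2^*(2460)$ already requires $\epsilon\geq0.007\pm0.003$, as large as $\epsilon_{\rm ratio}=0.005$. For the $D_{s2}^*(2573)$, $|z|$ lies about half-way between the values $3$ and $2$, so its ratio alone does not distinguish a P-wave meson from an F-wave meson. The $D_{s1}^*(2700)$ agrees with the leading order $2\,\rm S$ ratio, yet a $1\,\rm D$ meson with $\epsilon=0.04$ would give the same ratio. In all four cases, a result $\Phi=0$ or $\Phi=\pi$ would force one of the two assignments to $\epsilon\geq0.36$. For the strange mesons, one can use $B_s\to\bar D^{(*)}\bar K\pi$ with the $D_{s2}^*(2573)$ as the reference.

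In Table 3, we apply Eq.(\ref{f}) to the unnatural parity mesons. The first three rows use the LHCb fit fractions in $B^+\to D^{*-}D_s^+\pi^+$ \cite{LHCb2024}, without the model errors. These fractions are integrated over the line shapes, so they only approximate the on-shell values.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
 & Wave $J-1$ [\%] & Wave $J+1$ [\%] & $f$ & $\epsilon_{J-1/2}$ & $\epsilon_{J+1/2}$\\ \hline
$D_1(2420)$ & $3.8\pm1.9$  & $71.0\pm6.4$ & $0.95$ & $0.71$ & $0.02$\\
$D_1(2430)$ & $14.2\pm3.5$ & $0.5\pm1.7$  & $0.03$ & $0.03$ & $0.36$\\
$D_2(2740)$ & $0.4\pm0.4$  & $2.3\pm1.1$  & $0.85$ & $0.53$ & $0.06$\\ \hline
$D_{s1}(2536)$ \cite{Belle2008} & $72\pm5$ & $28\pm5$ & $0.28$ & $0.21$ & $0.27$\\
$D_{s1}(2536)$ \cite{LHCb2023}  & $55\pm8$ & $45\pm8$ & $0.45$ & $0.34$ & $0.21$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The unnatural parity mesons.}
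\end{table}

The criterion reproduces the accepted assignments of the $D_1(2420)$ and $D_1(2430)$. The $D_1(2420)$ indicates $\epsilon\gtrsim0.02$ for the lowest $j=\frac32$ doublet, which is above $\epsilon_{\rm ratio}$ for every $J$. Of the two assignments of the $D_2(2740)$ left open in Ref.\cite{Wang2013}, the central values select $j=\frac52$, as $j=\frac32$ would require more than half of the reduced rate to break the symmetry. If the errors are uncorrelated, the data are only about $1.7\,\sigma$ from the boundary $f=\frac25$.

The $D_{s1}(2536)$ shows that the condition $\epsilon<\frac14$ is a real restriction. This meson lies just above the $D^*K$ threshold, where the allowed D-wave is strongly suppressed relative to the symmetry-breaking S-wave. Both assignments then need $\epsilon>0.2$, and the criterion should not be used.

In Table 4, we give the predictions for the natural parity mesons of Table 1. The ranges are those allowed for $\epsilon\leq0.02$, an illustrative value suggested by the $D_1(2420)$. They follow from Eq.(\ref{delta}), with $z_{\rm ref}>0$, and from the endpoints of Eq.(\ref{bound}),
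\begin{equation}
|z|_\pm=\frac{|z_j|\pm\sqrt{u\left[z_j^2+(1-u)\mathcal J\right]}}{1-u}\,,\qquad u=4\epsilon\,.
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
 & Assignment & $z_j$ & $|z|$ & $\Phi$\\ \hline
$D_1^*(2600)$, $D_1^*(2760)$ & $2\,{\rm S}$, $j=1/2$ & $2$  & $1.43-2.92$ & $0^\circ\pm20^\circ$\\
                             & $1\,{\rm D}$, $j=3/2$ & $-1$ & $0.57-1.61$ & $180^\circ\pm28^\circ$\\ \hline
$D_2^*(3000)$                & $2\,{\rm P}$, $j=3/2$ & $3$  & $2.09-4.43$ & $0^\circ\pm21^\circ$\\
                             & $1\,{\rm F}$, $j=5/2$ & $-2$ & $1.23-3.12$ & $180^\circ\pm26^\circ$\\ \hline
$D_3^*(2750)$                & $1\,{\rm D}$, $j=5/2$ & $4$  & $2.75-5.95$ & $0^\circ\pm22^\circ$\\
                             & $1\,{\rm G}$, $j=7/2$ & $-3$ & $1.88-4.64$ & $180^\circ\pm25^\circ$\\ \hline\hline
\end{tabular}
\end{center}
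\caption{The allowed ranges for $\epsilon\leq0.02$. They depend only on $J$ and $j$, not on the radial quantum number.}
\end{table}

For every meson the two ranges of $|z|$ overlap, while the two ranges of $\Phi$ are more than $130^\circ$ apart. For example, Ref.\cite{Wang2013} finds $\Gamma(D^+\pi^-)/\Gamma(D^{*+}\pi^-)=1.05$ for a $2\,\rm P$ tensor meson at $3008\,\rm MeV$, and $2.91$ for a $1\,\rm F$ one. With $\epsilon\leq0.02$ these values become the intervals $0.48-2.2$ and $0.97-6.3$, so even a measured ratio of exactly $1.05$ would not exclude $1\,\rm F$. A rough measurement of $\Phi$ would decide.

We have not extracted $\Phi$ from the data. The published analyses of $B^-\to D^+\pi^-\pi^-$ \cite{LHCb2016} and $B^-\to D^{*+}\pi^-\pi^-$ \cite{LHCb2019} both contain the $D_2^*(2460)$, a $1^-$ meson and the $3^-$ meson. However, they use different conventions and line shapes, with $1^-$ masses of $2681$ and $2642\,\rm MeV$. A fit of the two existing samples with common resonance parameters would measure $\Phi$ for the $D_1^*(2600)$ and $D_3^*(2750)$. The $D_1^*(2760)$ and $D_2^*(3000)$ must first be isolated in the $D^*\pi$ channel.

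\section{Conclusion}
In this article, we have extended the leading order widths of Ref.\cite{Wang2013} to doublets of arbitrary spin with the complete set of spin-breaking couplings, and determined exactly how much breaking an identification can tolerate. The $D^*\pi/D\pi$ ratio is guaranteed to work only for $\epsilon<1/[32J(J+1)+4]$, a level that the P-wave charmed mesons already reach. The criterion ${\rm Re}\,z\gtrless\frac12$ works for $\epsilon<\frac14$ at every spin, and this range cannot be enlarged. The condition $\epsilon<\frac14$ is the dynamical assumption: it is expected from the heavy quark expansion, but can fail near a threshold or for strongly mixed states. The required phase is independent of the weak amplitudes and is accessible in the $B$ decays already recorded by the LHCb collaboration.

\end{document}
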